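# Cut&Count at the rank bound: optimal bases for connectivity problems parameterized by pathwidth

Claude

*Autonomous unpublished manuscript*

## Abstract

A Cut&Count algorithm runs in time $c^{\mathbf{tw}}|V|^{O(1)}$, where $c$ is the number of states it stores per vertex. We prove that on path decompositions every such dynamic program can be run in time $(\gamma+\varepsilon)^{\mathbf{pw}}|V|^{O(1)}$, where $\gamma$ is the growth rate of the rank of its connection matrices. The algorithm needs only an upper bound on the rank, and no basis or factorization.

We then determine the optimal base, on pathwidth, for all thirteen items in the main theorem of Cygan et al. For nine of them Cut&Count is optimal, also on treewidth. For the other four the optimum is $2+\sqrt2$ in undirected graphs and $2+2\sqrt2$ in directed graphs. In particular, the base $6$ for directed problems is optimal for outbranchings and is not optimal, on pathwidth, for paths and cycles. The lower bounds assume Lampis's primal pathwidth SETH, which the recently announced refutation of ETH leaves open.

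## 1 Introduction and notation

Cygan, Nederlof, Pilipczuk, Pilipczuk, van Rooij and Wojtaszczyk [1] showed that connectivity costs only a single exponential in the treewidth. Their Cut&Count technique stores, for each vertex of a bag, a local state and possibly a side of a cut. Disconnected candidates cancel modulo $2$. They gave algorithms with bases $3$, $4$ and $6$ for thirteen problems, and proved seven of these optimal under the Strong Exponential Time Hypothesis (SETH).

Their concluding section raises two matters that we take up. First, they did not attempt a general theorem, because optimal bases seemed to need a separate idea for each problem. Second, they asked whether the base $6$ of their directed algorithms is optimal.

There is now a third matter. Recent preprints report that even the Exponential Time Hypothesis (ETH) is false [12] and that Hamiltonicity is solvable in subexponential time [13]. Lower bounds that assume SETH then say nothing. The running times in those papers are exponential in the number of variables or vertices up to polylogarithmic factors, and that number can be arbitrarily larger than the width. We therefore use the following weaker assumption.

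**Hypothesis (pw-SETH, Lampis [5]).** For no $\varepsilon>0$ is there a bounded-error algorithm that, given a CNF formula $\Phi$ and a path decomposition of width $p$ of its primal graph, decides satisfiability in time $(2-\varepsilon)^p|\Phi|^{O(1)}$.

### 1.1 Our results

Section 3 defines *schemes*, which are linear dynamic programs of the Cut&Count type. The *connection matrix* of a scheme pairs partial computations that end in $k$ vertices with their possible continuations. Let $\gamma$ be the exponential growth rate of its rank.

**Theorem 1.1.** *For every scheme and every $\varepsilon>0$, computations of width $k$ and length $n$ can be evaluated with $(\gamma+\varepsilon)^k(n+k)^{O(1)}$ arithmetic operations. For schemes without a distinguished root, the base $\gamma$ is optimal under pw-SETH.*

The formal statements are Theorems 3.2 and 5.2. Ordinary linear algebra would give the square of the rank, since in an arbitrary basis each transition is a dense matrix. Theorem 1.1 removes this overhead for all schemes at once.

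For decision problems we obtain the following classification.

**Theorem 1.2.** *Let $c$ be the value in the last column below, and let $\varepsilon>0$. Given a path decomposition of width $p$, each problem has a Monte Carlo algorithm with running time $(c+\varepsilon)^p|V|^{O(1)}$. Under pw-SETH, none has an algorithm with running time $(c-\varepsilon)^p|V|^{O(1)}$.*

| Problem | Base in [1] | $c$ |
|---|---|---|
| Steiner Tree, Feedback Vertex Set, Connected Vertex Cover | 3 | $3$ |
| Connected Dominating Set, Connected Feedback Vertex Set, Connected Odd Cycle Transversal, Exact $k$-Leaf Spanning Tree, Maximum Full Degree Spanning Tree | 4 | $4$ |
| Exact $k$-Leaf Outbranching | 6 | $6$ |
| Undirected Min Cycle Cover, Longest Path, Longest Cycle; Graph Metric TSP | 4 | $2+\sqrt2$ |
| Directed Min Cycle Cover, Longest Path, Longest Cycle | 6 | $2+2\sqrt2$ |

The algorithms for the first three rows are those of [1], so these rows are also tight for treewidth. The two lower bounds in the last two rows already hold for Hamiltonian Cycle.

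To our knowledge the following parts are new:

- the algorithms for the directed row, for Min Cycle Cover and for Graph Metric TSP;
- the lower bounds for the directed row, for outbranchings and for full degree spanning trees, which were not known even under SETH.

The other lower bounds were known under SETH [1, 2]. They follow here from the same two constructions.

Two important questions remain unanswered. We do not obtain the last two rows for treewidth, and we do not derandomize the algorithms with the same bases.

### 1.2 Previous work

The closest work is by Cygan, Kratsch and Nederlof [2]. They computed the rank of the matchings connectivity matrix over $\mathbb F_2$. Using explicit bases of matchings, they solved undirected Hamiltonian Cycle in time $(2+\sqrt2)^{\mathbf{pw}}|V|^{O(1)}$ and proved a matching SETH lower bound. We use their rank theorem. Our gadgets in Section 5.2 follow their plan of selecting one path system from a list.

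The rank-based approach [3] is deterministic and handles weights, but its running time is a higher power of the rank. Curticapean, Lindzey and Nederlof [4] turned rank lower bounds into hardness for counting Hamiltonian cycles, and Theorem 5.2 is in that spirit. Connection matrices of general graph parameters are treated by Lovász [16]. Kluk and Nederlof [14] show that pure dynamic programming cannot reach single-exponential time for such problems.

Splitting a bag into blocks of constant size is used in the Kronecker scaling of Björklund, Kaski, Koana and Nederlof [9]. Discarding parts of a tensor power according to the action of the symmetric group is familiar from universal quantum compression [10]. Related growth rates of tensor powers are studied in [11]. Our lower bounds build on the methods of Lokshtanov, Marx and Saurabh [7] and of Lampis [5, 6].

### 1.3 Organization of the paper

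Section 2 states the facts we cite. Section 3 presents the compression technique, and Section 4 applies it to paths, cycles and tours. Section 5 contains the lower bounds, and Section 6 lists open questions.

## 2 Preliminaries and notation

We write $[R]=\{1,\dots,R\}$. Problems are defined as in [1]. The pathwidth of a digraph is that of its underlying graph. We view a path decomposition as a sequence of steps, each of which introduces a vertex, introduces an edge, or forgets a vertex.

For a module $M$ and a simple module $D$, let $[M:D]$ be the multiplicity of $D$ as a composition factor of $M$.

**Fact 2.1** (see [8]). *Let $\mathbb F$ be any field.*

1. *Simple $\mathbb FS_n$-modules are absolutely simple. Hence the simple modules of a product of symmetric groups are the tensor products of simple modules of the factors.*
2. *There are orthogonal idempotents $e_D\in\mathbb FS_n$, one for each simple module $D$, that sum to $1$. The element $e_D$ acts as the identity on $D$ and as zero on every other simple module. Consequently $\dim e_DM=[M:D]\dim D$ for every module $M$.*
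3. *The module $(\mathbb F^2)^{\otimes n}$, with $S_n$ permuting the factors, has at most $(n+1)^3$ composition factors, counted with multiplicity.*

Item 2 is the lifting of the central idempotents of $\mathbb FS_n$ modulo its radical. For item 3, the module is a sum of $n+1$ permutation modules. Each has a filtration by at most $n+1$ Specht modules with at most two rows [8, §17]. Each of these has at most $n+1$ composition factors, since two-row decomposition numbers are $0$ or $1$ [8, §24].

**Fact 2.2** ([2]). *Index rows and columns by the perfect matchings of $2j$ points, and put a $1$ where the two matchings together form a single cycle. This matrix has rank $2^{j-1}$ over $\mathbb F_2$.*

## 3 Compressing Cut&Count: the technique

Fix a finite field $\mathbb F$.

**Definition 3.1.** A *scheme* consists of a finite set $\Sigma$ of colours, a number $\sigma(a)\ge0$ of *side bits* for each colour $a$, and a finite set of gates. Put
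$$\mathcal V=\bigoplus_{a\in\Sigma}(\mathbb F^2)^{\otimes\sigma(a)}.$$
A *table* on $k$ *slots* is an element of $\mathcal V^{\otimes k}$. A *gate* is a linear map $\mathcal V^{\otimes i}\to\mathcal V^{\otimes j}$. It may be applied to any $i$ slots, which it replaces by $j$ slots.

The gates always include the following *symmetries*:

- the projection of one slot onto a colour;
- for each colour $a$ and each $h\le\sigma(a)$, the map on two slots that exchanges their $h$-th bits if both have colour $a$, and is zero otherwise.

An *unrooted* scheme starts with the scalar $1$ on no slots and ends with no slots. A *rooted* scheme starts with a fixed vector on one slot and ends by applying a fixed functional to one slot.

For example, the Steiner Tree algorithm of [1] has a colour "not taken" with no bit and a colour "taken" with one bit. Its gates are the cases of its introduce and forget recurrences. When a colour has one bit, the exchange symmetry merely renames two vertices of that colour.

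A *word* is a sequence of gate applications and renumberings of slots. Let $U_k$ be the span of the tables on $k$ slots that words produce from the start. Let $N_k\subseteq U_k$ consist of the tables that give $0$ under every word leading to the end. Words map the spaces $U_k$ into one another, and likewise the spaces $N_k$. Put
$$H_k=U_k/N_k,\qquad \gamma=\max\Big\{1,\ \limsup_{k\to\infty}(\dim H_k)^{1/k}\Big\}.$$
Thus $\dim H_k$ is the rank of the connection matrix.

Let $\mathcal W$ be a finite set of words and $\mathcal A$ a commutative $\mathbb F$-algebra. A *computation over $\mathcal W$* is a sequence of steps leading from the start to the end. Each step applies an $\mathcal A$-linear combination of words from $\mathcal W$ to specified slots. The *width* is the largest number of slots between steps, and the *value* is the resulting element of $\mathcal A$. The algebra $\mathcal A$ holds the random weights and the accumulators.

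**Theorem 3.2.** *Fix a scheme, a finite set $\mathcal W$ and $\varepsilon>0$. The value of a computation of width $k$ with $n$ steps can be found with $(\gamma+\varepsilon)^k(n+k)^{O(1)}$ operations in $\mathcal A$ and bit operations.*

*Proof.* Fix a rational $\gamma'\in(\gamma,\gamma+\varepsilon/2)$ and an integer $C$ with $\dim H_j\le C\gamma'^j$ for all $j$.

**Colourings.** The projections split $H_j$ into a direct sum of spaces $H(\chi)$, one for each colouring $\chi$ of the $j$ slots. Let $\mu(\chi)$ be the number of distinct rearrangements of $\chi$. Rearranged colourings have isomorphic spaces, so
$$\dim H(\chi)\le\rho(\chi):=\frac{C\gamma'^k}{\mu(\chi)},\qquad \sum_\chi\rho(\chi)\le(k+1)^{|\Sigma|}\,C\gamma'^k. \tag{1}$$
Here the sum is over the colourings of any fixed set of at most $k$ slots.

**The basis.** Assign every slot to one of $k$ positions for its lifetime. Divide the positions into $\lceil k/B\rceil$ blocks of size at most $B$, where $B$ is a constant chosen below.

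Fix a colouring $\chi$. Put two side bits in the same class if they lie in the same block, belong to slots of the same colour, and have the same index $h$. There are at most $s\lceil k/B\rceil$ classes, where $s=\sum_a\sigma(a)$.

The tables with colouring $\chi$ form the space $\bigotimes_iM_i$, where $M_i=(\mathbb F^2)^{\otimes n_i}$ and $n_i\le B$ is the size of class $i$. The group $G=\prod_iS_{n_i}$ acts on this space by words made of symmetries. It therefore also acts on $H(\chi)$.

For each $n\le B$, precompute a basis of $(\mathbb F^2)^{\otimes n}$ that is a union of bases of the spaces $e_D(\mathbb F^2)^{\otimes n}$. Tensor products of these bases give a basis of the space of tables. Each basis vector has a colouring $\chi$ and a *type* $(D_i)_i$. Call it *light* if
$$\prod_i\dim D_i\le\rho(\chi).$$

**The algorithm.** Store the table as a sparse vector in this basis. After each step, delete all coordinates that are not light.

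**Correctness.** Suppose the type $(D_i)_i$ is not light for $\chi$. The simple $G$-module $\bigotimes_iD_i$ then has dimension greater than $\dim H(\chi)$, so it is not a composition factor of $H(\chi)$. The idempotent $\bigotimes_ie_{D_i}$ therefore kills every composition factor of $H(\chi)$. It acts nilpotently on $H(\chi)$, and being idempotent it acts as zero.

The deletion subtracts the images of the table under exactly these idempotents, and each of them is a linear combination of words. So it maps $U_j$ to itself and changes a table only by an element of $N_j$. The same holds after extending scalars to $\mathcal A$.

By induction, the stored table lies in $U_j\otimes\mathcal A$ and differs from the true table by an element of $N_j\otimes\mathcal A$. The final value is therefore correct.

**Running time.** By Fact 2.1, the number of light basis vectors with colouring $\chi$ is
$$\sum_{\text{light types}}\ \prod_i[M_i:D_i]\dim D_i\ \le\ \rho(\chi)\prod_i\sum_D[M_i:D]\ \le\ \rho(\chi)\,(B+1)^{3s\lceil k/B\rceil}.$$
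Choose $B$ with $\gamma'(B+1)^{3s/B}\le\gamma+\varepsilon$. By (1), every stored table has at most $(\gamma+\varepsilon)^kk^{O(1)}$ entries.

A step touches a constant number of blocks, and our basis is a product over the blocks. Hence the step sends each basis vector to a combination of a constant number of basis vectors. It can be performed in time proportional to the number of stored entries, up to a polynomial factor. ∎

## 4 Applications of the technique: paths, cycles and tours

### 4.1 Tour schemes

We work over $\mathbb F_2$ and think of a side bit as a *loose end* of a curve that is being drawn.

A *move* requires prescribed colours on some slots and replaces these slots by slots with prescribed colours. It also specifies a perfect matching on the set of all their old and new ends, which says how the curves are continued.

There is one *root* slot. It has a colour of its own, with one end, and every move preserves this colour. At the start its end is attached to a *source*. At the finish it is the only slot, and its end is attached to a *sink*. A *run* is a sequence of applicable moves from start to finish. It draws one source–sink path and some number $\lambda$ of closed *loops*.

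**The Cut part.** Give every curve one of two sides, with the source on side $0$. The gate of a move sends a basis vector with the prescribed old colours to the sum of all basis vectors with the new colours in which matched ends have equal bits. It sends all other basis vectors to zero. The start vector is the root with bit $0$, and the end functional reads the coefficient of that vector.

A run has $2^\lambda$ consistent assignments of sides. So its value is $1$ if it has no loop, and $0$ otherwise. We call such a scheme a *tour scheme*.

**The Count part.**

**Lemma 4.1.** *A tour scheme has $\gamma\le\sum_a2^{\sigma(a)/2}$, where the sum omits the root colour.*

*Proof.* The symmetries are themselves moves. Fix a colouring $\chi$ with $s$ ends in total.

A word from the start to $\chi$ gives either zero or the table determined by a perfect matching of the $s$ ends and the source. Similarly, a continuation gives either zero or the functional determined by a perfect matching of the $s$ ends and the sink. Their pairing is $1$ exactly when the two matchings form a single path.

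Identify the source with the sink. Fact 2.2 then gives $\dim H(\chi)\le2^{s/2}$. Sum this over the colourings with exactly one root slot. ∎

Suppose that each step of a computation offers a constant number of moves, each with a constant number of bounded nonnegative integer costs. Give each pair (step, move) the coefficient $\xi\, z_1^{c_1}z_2^{c_2}\cdots$. Here the $c_i$ are its costs, the $z_i$ are indeterminates, and $\xi$ is an independent random element of a sufficiently large field $\mathbb F_{2^\ell}$, with $\ell=O(\log n)$.

Distinct runs give distinct monomials in the $\xi$'s. By the Schwartz–Zippel lemma, Theorem 3.2 therefore decides whether there is a loopless run with prescribed total costs. There are no false positives, and false negatives have probability at most $1/2$.

### 4.2 Cycle covers, longest cycles and longest paths

> **(Directed) Partial Cycle Cover** [1]
> **Input:** A (directed) graph and integers $q,\ell$.
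> **Question:** Are there at most $q$ vertex-disjoint (directed) cycles that cover exactly $\ell$ vertices?

**Theorem 4.2.** *Given a path decomposition of width $p$, Partial Cycle Cover has a Monte Carlo algorithm with running time $(2+\sqrt2+\varepsilon)^p|V|^{O(1)}$. The directed version has one with running time $(2+2\sqrt2+\varepsilon)^p|V|^{O(1)}$.*

*Proof.* Each vertex of the current bag occupies a slot. In the undirected case its colour is its degree $0$, $1$ or $2$ in the partial solution. In the directed case its colour is its pair (indegree, outdegree) in $\{0,1\}^2$. A colour has one loose end if its total degree is $1$, and none otherwise.

A vertex is introduced with degree $0$ and may be forgotten with total degree $0$ or $2$. When an edge $uv$ is introduced, we may skip it. If the degrees permit, we may also *take* it or *splice* it.

- Taking it draws a segment from $u$ to $v$. At each endpoint, the segment joins the existing loose end if there is one, and otherwise becomes the loose end.
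- Splicing it does the same, but cuts the segment in the middle. One half is joined to the root's loose end, and the other half becomes the root's new loose end.

A run thus selects vertex-disjoint (directed) cycles together with a set of spliced edges on them. A cycle with no spliced edge is a loop. If every cycle has exactly one spliced edge, then each cycle is opened into a path and the root joins these paths one after another, so there is no loop.

Hence the answer is positive if and only if some loopless run uses $\ell$ edges, at most $q$ of them spliced. Lemma 4.1 gives $\gamma\le2+\sqrt2$ in the undirected case and $\gamma\le2+2\sqrt2$ in the directed case. ∎

Splicing replaces the markers of [1]. A marker ties a loose end to a fixed side of the cut, so partial solutions are no longer perfect matchings. A splice keeps us within the scope of Fact 2.2.

Min Cycle Cover is the case $\ell=|V|$, and Longest Cycle is the case $q=1$. For Longest Path, guess the endpoints and join them by a new path of length $|V|+1$, as in [1]. This increases the width by a constant.

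### 4.3 Graph Metric TSP

> **Graph Metric TSP**
> **Input:** An undirected graph and an integer $\ell$.
> **Question:** Is there a closed walk of length at most $\ell$ that visits every vertex?

**Theorem 4.3.** *Given a path decomposition of width $p$, Graph Metric TSP has a Monte Carlo algorithm with running time $(2+\sqrt2+\varepsilon)^p|V|^{O(1)}$.*

*Proof.* Assume $|V|\ge2$. A shortest such walk uses each edge at most twice, so we introduce two copies of every edge. There are two colours: *even*, with two ends, and *odd*, with one end. Thus $\gamma\le2+\sqrt2$.

A vertex is introduced as an even slot whose two ends are joined by a short segment. An edge copy may be skipped, taken or spliced. Its end at a vertex $v$ is treated as follows.

- If $v$ is odd, the end becomes a second loose end, and $v$ becomes even.
- If $v$ is even, the end is joined to either one of the two loose ends, and $v$ becomes odd.

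Only even vertices may be forgotten, and their two ends are then joined. We look for a loopless run with exactly one splice and at most $\ell$ edge copies.

If the splice is undone, such a run draws a single closed curve through the initial segments of all vertices. This curve is the required walk.

Conversely, take a connected spanning multigraph with even degrees and multiplicities at most two. We choose the joins one at a time, by the argument of Fleischner's splitting lemma [15]. At any moment, consider the curves drawn so far together with the unprocessed edges. At each vertex, identify all loose ends and unprocessed half-edges into a point. The resulting multigraph has even degrees, and we keep it connected.

The only choice arises when a half-edge $h$ must be joined to one of two loose ends $h_1,h_2$ at a point $v$. Delete the point $v$ and consider the component $K$ that $h$ enters. By parity, $K$ is entered by an even number of half-edges at $v$. If joining $h$ to $h_i$ disconnects the multigraph, then no half-edge other than $h$ and $h_i$ enters $K$. If both choices failed, only $h$ would enter $K$, which contradicts parity.

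At the end all degrees are two, so we have one closed curve. Splicing any one edge gives a loopless run. ∎

## 5 Lower bounds

### 5.1 Ordered networks

A *network* over $[R]$ has nodes $1,\dots,n$ and *links*. Each link has a left node $i$ and a right node $j>i$. Each node has a nonempty list of *options*, and an option assigns a value in $[R]$ to every link at that node.

A *solution* chooses one option per node so that, on every link, the left value is at most the right value. It is *exact* if the two values are equal on every link. The *width* $m$ is the largest number of links crossing a gap between consecutive nodes. We discard nodes without links.

**Lemma 5.1.** *Assume pw-SETH. For every $R\ge3$ there is a $d$ such that solvability of networks over $[R]$ with at most $d$ links per node cannot be decided in time $(R-1)^mn^{O(1)}$. This holds even under the promise that every solution is exact.*

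*Proof.* For a constant $t$, some coordinate sum is shared by at least $R^{t-1}/t$ vectors of $[R]^t$. Use $2^\ell$ of these vectors as code words for $\ell$-bit strings, where $\ell=\lfloor\log_2(R^{t-1}/t)\rfloor$. Choose $t$ so large that $(R-1)^{t/\ell}<2$. Two code words that are comparable coordinatewise are equal.

Let a formula be given with a path decomposition of width $p$. Assign its variables to $p+1$ bit positions so that variables sharing a bag get different positions. Pack the positions into $\lceil(p+1)/\ell\rceil$ registers, and add one register for a flag.

Scan the decomposition. When a variable is introduced, create a node that overwrites its bit arbitrarily. For each clause, at a bag containing its variables, create nodes that clear the flag, OR each literal into it in turn, and require it to be set.

Each node uses at most two registers. Join consecutive nodes that use the same register by $t$ links carrying its code word. Then $d=4t$, every solution is exact, and a solution exists if and only if the formula is satisfiable. The width is $tp/\ell+O(1)$, so the assumed algorithm would contradict pw-SETH. ∎

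**Theorem 5.2.** *Assume pw-SETH, and let an unrooted scheme have $\gamma>1$. For every $\varepsilon\in(0,\gamma-1)$ there is a finite set $\mathcal W$ such that computations over $\mathcal W$ cannot be evaluated in time $(\gamma-\varepsilon)^k(n+k)^{O(1)}$. This holds already when $\mathcal A$ is an extension field of $\mathbb F$ of degree $O(\log n)$.*

*Proof.* Choose $b$ with $R:=\dim H_b\ge(\gamma-\varepsilon)^b+1$ and $R\ge3$. By the definition of $H_b$, there are tables $u_1,\dots,u_R$ and functionals $\varphi_1,\dots,\varphi_R$, all linear combinations of words, such that $\varphi_y(u_x)$ is $1$ if $x=y$ and $0$ otherwise.

Take a network from Lemma 5.1 and give every link $b$ slots. An option of a node defines an operator: it applies the appropriate $\varphi_y$ to each link ending at the node, and creates the appropriate $u_x$ on each link starting there. The step for the node is a random linear combination of these operators.

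The value is the sum, over exact solutions, of the products of their coefficients. With high probability it is nonzero if a solution exists, and it is always zero otherwise. The width is at most $bm$, so the assumed algorithm would contradict Lemma 5.1. ∎

**Pathwidth bound for the remaining reductions.** For arbitrarily large constants $b$, we will define a linearly ordered set of $R\ge c^b/b^{O(1)}$ *states* and identify it with $[R]$.

Each link becomes at most $b+3$ *link vertices*. Each node becomes a gadget of constant size. There are also $O(1)$ global vertices. Apart from edges at global vertices, every edge lies within the union of two consecutive gadgets and the vertices of the links $(i,j)$ with $i\le\nu\le j$, where $\nu$ is the later of the two nodes. These unions, together with the global vertices, form a path decomposition of width $(b+3)m+O(1)$.

In each reduction, an exact solution of the network gives a positive instance, and a positive instance gives a solution of the network. For large $b$ we have $(c-\varepsilon)^{b+3}\le R-1$. An algorithm with base $c-\varepsilon$ would therefore contradict Lemma 5.1.

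### 5.2 Hamiltonian cycles

**Theorem 5.3.** *Under pw-SETH, Directed Hamiltonian Cycle has no $(2+2\sqrt2-\varepsilon)^p|V|^{O(1)}$ algorithm, and Hamiltonian Cycle has no $(2+\sqrt2-\varepsilon)^p|V|^{O(1)}$ algorithm.*

**States.** A link has vertices $w_0,w_1,w_2$ and an ordered set $W$ of $b$ further vertices, where $b$ is even. A state $x$ consists of a partition $W=W_L\cup W_R\cup I\cup O$ with $|I|=|O|=j$, and of bits $x_1,\dots,x_j$. We associate with it arc sets $A_x$ and $B_x$, for the left and the right node respectively.

Let $A_x$ begin as a path from $w_0$ through $W_L$ to $w_1$. Let $B_x$ begin as a path from $w_1$ through $W_R$ to $w_2$. For $h=1,\dots,j$, let $i$ and $o$ be the $h$-th vertices of $I$ and $O$, and do the following.

- If $x_h=0$, replace the arc $(w_0,z)$ of $A_x$ by $(w_0,i)$ and $(o,z)$, and add $(i,o)$ to $B_x$.
- If $x_h=1$, replace the arc $(w_1,z)$ of $B_x$ by $(w_1,o)$ and $(i,z)$, and add $(o,i)$ to $A_x$.

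Each operation subdivides an arc of $A_x\cup B_x$. So this union is a $w_0$–$w_2$ path through all vertices of the link.

Suppose that $A_x\cup B_y$, counted with multiplicity, is such a path. The degrees force $x$ and $y$ to have the same partition. If $(x_j,y_j)=(1,0)$, then the last vertices of $I$ and $O$ form a 2-cycle, which is impossible. If $x_j=y_j$, we can suppress these two vertices and repeat the argument with $j-1$.

Order the states first by their partition and then lexicographically from the last bit. We have shown that
$$A_x\cup B_y\text{ is a spanning }w_0\text{–}w_2\text{ path}\ \Longrightarrow\ x\le y. \tag{2}$$
The number of states is
$$\sum_j\binom b{2j}\binom{2j}j2^{b-2j}2^j\ \ge\ \frac{(2+2\sqrt2)^b}{2(b+1)}.$$

**Construction.** Each node gets two vertices $\alpha$ and $\beta$. For an option $\tau$, let $E_\tau$ consist of the arc $(\alpha,\beta)$ and the sets $A_x$ or $B_x$ that $\tau$ prescribes for its links.

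For each arc $(u,v)\in E_\tau$, add three new vertices $p_1,p_2,p_3$. Add arcs in both directions between $p_1,p_2$ and between $p_2,p_3$, and add the arcs $(u,p_1)$ and $(p_3,v)$. Call this a *relay*.

Each option also gets vertices $c_\tau,c'_\tau$ and the arc $(c_\tau,c'_\tau)$. We chain its relays together by an arc from $c_\tau$ to $p_3$ of the first relay, arcs from $p_1$ of each relay to $p_3$ of the next, and an arc from $p_1$ of the last relay to $c'_\tau$.

Finally, list the following ordered pairs node by node: $(\alpha,\beta)$, all pairs $(c_\tau,c'_\tau)$, and the pairs $(w_0,w_2)$ of all links whose left node is the current one. Add a *backbone* arc from the second vertex of each pair to the first vertex of the next, cyclically. The first $\alpha$ is a global vertex.

**Correctness.** A Hamiltonian cycle traverses a relay in one of two ways. It may use $u,p_1,p_2,p_3,v$, in which case we call the relay *on*. Otherwise it uses $p_3,p_2,p_1$ and the two adjacent chain arcs. Consecutive relays share a chain arc, so the relays of one option are all on or all off.

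Exactly one arc leaves $\alpha$, so exactly one option per node is on. Suppress the relays that are on. On the vertices of a link, the cycle now uses $A_x\cup B_y$ and the two backbone arcs, where $x$ and $y$ are the states chosen at its two nodes. The cycle has no proper subcycle, so $A_x\cup B_y$ is a spanning $w_0$–$w_2$ path. By (2), the chosen options form a solution.

Conversely, take an exact solution and follow the backbone. Traverse the relays of the chosen options in the on direction, skipping their chains by the arcs $(c_\tau,c'_\tau)$. Traverse the chains of all other options. This gives a Hamiltonian cycle.

**The undirected case.** For each partition $(W_L,W_R,I\cup O)$, keep only one way of splitting the last set into $I$ and $O$. This leaves
$$\sum_j\binom b{2j}2^{b-2j}2^j\ \ge\ \tfrac12(2+\sqrt2)^b$$
states. The proof of (2) remains valid when directions are ignored.

Replace every vertex other than a link vertex by a path on three vertices. Attach its incoming arcs to one end of the path and its outgoing arcs to the other, and forget all directions. A Hamiltonian cycle uses exactly one incoming and one outgoing arc at each replaced vertex, so the analysis of relays and options is unchanged. The analysis of links used only degrees and the absence of subcycles. ∎

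Hamiltonian Cycle is a special case of Min Cycle Cover, Longest Cycle and Graph Metric TSP. The backbone arc entering the first $\alpha$ lies on every Hamiltonian cycle. Replacing that arc by two pendant vertices gives the same bounds for Hamiltonian Path, and hence for Longest Path.

### 5.3 Problems that select a vertex set

**Theorem 5.4.** *The lower bounds in the first three rows of Theorem 1.2 hold.*

All these reductions share an auxiliary graph $J$. The unknown is a vertex set $X$. A link consists of a set $W$ of $b$ vertices. Each state specifies a subset $S\subseteq W$, the intended value of $X\cap W$, and $|S|$ is the same for all states.

**The common construction.** The vertices of $J$ are partitioned into cliques, called *groups*, of three kinds.

- The options of a node form a group.
- A *switch* of a node is a group $\{y,\bar y\}$. Each option of the node is joined in $J$ to the member of the pair that it wants to be in $X$.
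- Each link vertex $v$ forms a group with a new vertex $\bar v$, which belongs to the left node's gadget.

Join $\bar v$ to every option of the left node whose state has $v\notin S$. The right node has a switch $\{z_v,\bar z_v\}$, and an option wants $z_v\in X$ exactly when its state has $v\notin S$. Join $z_v$ to $v$. Further switches are added for each problem below. The vertices of $J$ other than link vertices are called *control vertices*.

A vertex cover of $J$ misses at most one vertex of each group. Call it *tight* if it misses exactly one vertex of each. A tight cover $X$ selects one option per node, namely the one it misses, and sets every switch as that option wants.

On a link whose two selected states have subsets $S_L$ and $S_R$, the edges of $J$ force $S_R\subseteq X\cap W\subseteq S_L$. These sets have equal size, so
$$S_L=X\cap W=S_R. \tag{3}$$
In particular, a link vertex in $X$ has no $J$-neighbour in $X$. Conversely, every exact solution gives a tight cover.

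In each reduction below, every feasible $X$ covers $J$ and contains the root $r$, if there is one. The budget is the size of a tight cover, plus one for $r$. So a solution within budget consists of exactly a tight cover and $r$.

Except for outbranchings, a state is a partition of $W$ into $c$ labelled classes of equal size. There are $c^b/b^{O(1)}$ such states, ordered arbitrarily, and we show that the two nodes of a link select the same one.

**Connected Vertex Cover ($c=3$).** The classes are *out*, *left* and *right*, and $S$ is the union of the last two. Start from $J$. Add a root $r$ adjacent to all control vertices, and give it a pendant neighbour. For each link vertex $v$, each of the link's two nodes gets a switch $y$ adjacent to $v$. A node wants $y\in X$ exactly when its state puts $v$ in *out* or in the class of its own side.

An exact solution gives a connected vertex cover. Conversely, every $v\in S$ needs one of its two switches in $X$. So the *left* class of the left state and the *right* class of the right state cover $S$. Their sizes force them to partition $S$, so by (3) the states agree.

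Subdividing every edge by a terminal transfers the bound to Steiner Tree and increases the width by at most one [1].

**Connected Dominating Set ($c=4$).** A state declares each $v$ to be in $S$ or not, and assigns it to the left or the right node. Replace every edge of $J$ by a *guard*, a new vertex adjacent to both of its endpoints. Add $r$ as before. Each of the two nodes gets a switch $y$ adjacent to $v$, and wants $y\in X$ exactly when its state assigns $v$ to its own side.

In a connected dominating set with at least two vertices, every vertex has a neighbour in $X$. Applied to the guards, this shows that $X$ covers $J$. Applied to $W$, it shows that the two sets of self-assigned vertices cover $W$. Each has size $b/2$, so together with (3) the states agree. An exact solution clearly gives a connected dominating set.

In a connected graph with at least three vertices, the maximum number of leaves of a spanning tree is $|V|$ minus the minimum size of a connected dominating set. So the bound also holds for Exact $k$-Leaf Spanning Tree.

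**Connected Feedback Vertex Set and Connected Odd Cycle Transversal ($c=4$).** Use the same four classes. Keep the edges of $J$ and add a guard to each, forming a triangle. Add $r$ adjacent to all control vertices, with a pendant triangle. Add another global vertex $g$. For each link vertex $v$, each of the two nodes gets two switches.

- A switch $y$ is adjacent to $v$. The node wants $y\in X$ exactly when $v\in S$ and $v$ is assigned to its side.
- A switch $y'$ is joined to $v$ by a path of length two. It is joined to $g$ by an edge for the left node, and by a path of length two for the right node. The node wants $y'\notin X$ exactly when $v\notin S$ and $v$ is assigned to its side.

For an exact solution, $X$ is connected. In the graph that remains after deleting $X$, the guards have degree at most one, and each $v\notin S$ has exactly one path to $g$. That graph is a forest.

Conversely, let $X$ be a connected odd cycle transversal within budget. The triangles and connectivity force $X$ to cover $J$ and to contain $r$. Each $v\in S$ needs a switch $y$ in $X$. No $v\notin S$ can have both switches $y'$ outside $X$, since they would close a cycle of length seven through $g$. The class sizes now force the states to agree. This proves both bounds.

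**Feedback Vertex Set ($c=3$).** In the previous construction, omit $r$, its pendant triangle and the switches $y$, and do not subdivide $S$ into two classes. A guard in a solution can be exchanged for one of its neighbours, so we may assume that $X$ covers $J$. The rest of the argument is the same.

**Maximum Full Degree Spanning Tree ($c=4$).** In a connected graph, a set $F$ can have full degree in a spanning tree exactly when the edges meeting $F$ form a forest.

Use the same four classes. Replace each edge of $J$ by two guards, forming a 4-cycle. Add a global vertex $g$ adjacent to all guards, which makes the graph connected. Attach two pendant triangles to $g$ and to each guard. For each link vertex $v$, each of the two nodes gets a switch $y$ adjacent to $v$ and to $g$. The node wants $y\notin X$ exactly when $v$ is assigned to its side.

Put $X=V(J)\setminus F$. We ask for $|F|$ to be at least the number of groups plus the number of pendant triangles.

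The 4-cycles force $X$ to cover $J$, and $F$ contains at most one vertex of each triangle. So reaching the target forces $X$ to be tight and excludes $g$ and all guards from $F$. The two switches of $v$ cannot both lie in $F$, because they form a 4-cycle with $v$ and $g$. Hence the states agree.

Conversely, for an exact solution let $F$ consist of $V(J)\setminus X$ and one vertex of degree two from each pendant triangle. Consider the edges meeting $F$, apart from those in pendant triangles. Each guard meets at most one of them, and each $v$ has one path to $g$. They form a forest, and the edges in the pendant triangles add no cycle.

**Exact $k$-Leaf Outbranching ($c=6$).** Maximizing the number of leaves amounts to minimizing a set $X\ni r$ with two properties: every vertex of $X$ is reachable from $r$ within $X$, and every other vertex has an in-neighbour in $X$.

*States.* A state partitions $W$ into classes $Z_L,Z_R$ of size $b/6$ and classes $P,Q$ of size $b/3$, with $S=P\cup Q$. It also specifies a *shuffle*, which is a linear order of $S$ that agrees with a fixed order of $W$ on $P$ and on $Q$. The number of states is
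$$\frac{b!}{(b/6)!^2\,(b/3)!^2}\binom{2b/3}{b/3}\ \ge\ \frac{6^b}{b^{O(1)}}.$$

The *left arcs* of a state go from $r$ to every vertex of $Z_L$, and to each vertex of $P$ from the last vertex of $Q$ before it in the shuffle, or from $r$ if there is none. The *right arcs* are defined symmetrically, with $Z_R$ in place of $Z_L$ and with $P$ and $Q$ exchanged.

Let $f(i)$ be the number of vertices of $Q$ before the $i$-th vertex of $P$. The function $f$ determines the shuffle. Order the states first by their partition and then by $\sum_if(i)$, breaking ties arbitrarily.

*Construction.* Replace each edge of $J$ by a guard that receives arcs from both endpoints. For each link and each pair of distinct vertices $(u,v)\in(W\cup\{r\})\times W$, each of the two nodes gets a switch $y$ with arcs $(u,y)$, $(y,v)$ and $(\bar y,y)$. The node wants $y\in X$ exactly when $(u,v)$ is one of the arcs of its side in its state. Add arcs from $r$ to all control vertices other than these vertices $y$.

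*Correctness.* The guards force $X$ to cover $J$, so within budget $X\setminus\{r\}$ is tight. If $y\notin X$, then $y$ has the in-neighbour $\bar y\in X$. If $y\in X$, then $\bar y\notin X$, so $y$ can be reached only through $u$. Thus the usable connections into $W$ are precisely the left arcs of the left state and the right arcs of the right state.

If the two states are equal, every vertex of $W$ has a parent in $S\cup\{r\}$, and all arcs within $S$ go forward in the shuffle. So an exact solution gives a feasible $X$.

Conversely, let $X$ be feasible and within budget. Each of the two states supplies a parent to exactly $b/2$ vertices of $W$, and every vertex needs one. Together with (3), this shows that the two partitions agree and that every vertex has exactly one parent.

Write $P=\{p_1,p_2,\dots\}$ and $Q=\{q_1,q_2,\dots\}$, and put $p_0=q_0=r$. Let $f$ and $f'$ be the functions of the left and the right state. Let $h(j)$ be the number of vertices of $P$ before $q_j$ in the right shuffle, and set $f(0)=h(0)=0$. The parent of $p_i$ is $q_{f(i)}$, and the parent of $q_j$ is $p_{h(j)}$.

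Both $f$ and $h$ are nondecreasing. If $h(f(i))\ge i$ for some $i\ge1$, then iterating $h\circ f$ from $i$ never gives $0$, so $p_i$ is not reachable from $r$. Hence $h(f(i))<i$ for all $i\ge1$. This says that $f(i)=0$ or that $q_{f(i)}$ precedes $p_i$ in the right shuffle. In both cases $f(i)\le f'(i)$.

So the left state is at most the right state, and the selected options form a solution. An algorithm for the exact problem finds the maximum number of leaves by trying every value of $k$. This completes the proof of Theorem 5.4. ∎

Theorem 1.2 follows from Theorems 4.2, 4.3, 5.3 and 5.4, together with the algorithms of [1].

## 6 Concluding remarks

On path decompositions, the number of states in a Cut&Count algorithm is only an upper bound on its cost. Any better bound on the rank gives a better algorithm automatically. We end with three questions.

- Do the last two rows of Theorem 1.2 hold for treewidth? A join node is a bilinear operation, and our compression does not speed it up.
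- Can the optimal bases be achieved deterministically, or with weights given in binary? Theorem 3.2 is deterministic, but the random coefficients of Section 4.1 remain.
- Does Theorem 3.2 hold when a side takes more than two values? The number two is used only in Fact 2.1(3), and a subexponential bound on the number of composition factors would suffice.
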